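\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent {\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\def\C{{\cal C}}
\def\D{{\cal D}}
\def\A{{\cal A}}
\def\I{{\cal I}}
\def\PP{{\cal P}}
\def\ZZ{{\cal Z}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\one{{\bf 1}}
\def\id{{\rm id}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Ext{{\rm Ext}}
\def\Aut{{\rm Aut}}
\def\Rep{{\rm Rep}}
\def\tp{{\rm top}}
\def\sh#1{\langle #1\rangle}
\def\wG{\widetilde{G}}
\def\wC{\widetilde{\cal C}}

\begin{document}

\title{On the size of the full Brauer group of a finite dimensional Hopf algebra}
\author{Claude}
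\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a Hopf algebra over an algebraically closed field $k$ of characteristic zero whose dimension is a product of $n+1$ primes. We prove that a finite cover of the identity component of the full Brauer group $BQ(k,H)$ embeds in a reductive group of rank at most $n$, and that $\dim BQ(k,H)\le n(2n+1)$. Both bounds are attained, for every $n$, by Nichols Hopf algebra $E(n)$. The same bounds follow for the groups of Hopf automorphisms and of bi-Galois objects of $H$.
\end{abstract}

\section*{Introduction}

The full Brauer group $BQ(k,H)$ gathers in one object most of the symmetries of a finite dimensional Hopf algebra $H$. Up to finite kernels it contains the Hopf automorphisms, the bi-Galois objects and the lazy cohomology of $H$, and it has a subgroup $BM(k,H,R)$ for each quasitriangular structure $R$. Most of what is known about it comes from particular families. The commutative and cocommutative case is treated in \cite{Cae}. After the general definition was given in \cite{CVZ}, subgroups of type $BM$ were computed for Sweedler Hopf algebra $H_4$ in \cite{VZ2}, for Nichols $2^{n+1}$-dimensional Hopf algebra $E(n)$ in \cite{CC1}, and for modified supergroup algebras in \cite{Car}. Carnovale and Cuadra \cite{CC2} described how these subgroups meet inside $BQ(k,H_4)$, and their results showed how intricate the whole group is already in dimension $4$. \smallskip

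When $k$ is algebraically closed of characteristic zero, $BQ(k,H)$ is the group of braided autoequivalences of the category of Yetter-Drinfeld modules (\cite{DN}, \cite{SY2}). In this way Bontea and Nikshych \cite{BN} found that the identity component of $BQ(k,E(n))$ is $PSp_{2n}(k)$. Davydov, Etingof and Nikshych \cite{DEN} treated small quantum groups and proved that one always obtains a linear algebraic group. Their parametrization bounds its dimension by a polynomial in $\dim H$. The known examples are far smaller than that but, to our knowledge, no general result accounted for it. \smallskip

In this paper we show that the size of $BQ(k,H)$ is governed by the number of prime factors of $\dim H$, with no hypothesis on the structure of $H$. Let $\dim H$ be a product of $n+1$ primes, not necessarily distinct, and let $G$ be the identity component of $BQ(k,H)$. Theorem \ref{main} states that:
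\begin{enumerate}
\itemsep -1pt
\item[(1)] A finite cover of $G$ is a closed subgroup of a connected reductive group of rank at most $n$ having at most $2n^2$ roots;
\item[(2)] $\dim BQ(k,H)\le n(2n+1)$, and the tori in $BQ(k,H)$ have dimension at most $n$;
\item[(3)] If $\dim BQ(k,H)=n(2n+1)>0$, then $G$ is almost simple of type $B_n$ or $C_n$.
\end{enumerate}
Thus $E(n)$, and $H_4=E(1)$ in particular, has a Brauer group of the largest possible dimension. The same bounds hold for the groups of Hopf automorphisms and bi-Galois objects, Corollary \ref{others}. \smallskip

The main difficulty is that $G$ acts on no Hopf algebra in general, and that its unipotent elements provide no gradings to work with. In Section 2 we construct a projective algebra $\Lambda$ in the category of Yetter-Drinfeld modules that is fixed by $G$, and we use it to produce faithful representations of a finite cover of $G$. In Section 3 we apply the generalized Jacobson-Morozov theorem of Andr\'e, Kahn and O'Sullivan to the spaces of morphisms. This yields a new category $\C_0$, on which the action extends to a reductive group. The procedure is not exact, so it has to be proved that $\C_0$ is again a non-degenerate finite tensor category of dimension $(\dim H)^2$, Propositions \ref{tensor} and \ref{nondeg}. \smallskip

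A maximal torus of the reductive group grades $\C_0$. Section 4 is devoted to the graded dimension of a non-degenerate category. We show that it is divisible by each of its leading forms. Hence every direction of an edge of its Newton polytope uses up a prime factor of $\dim H$, Theorem \ref{edges}. These directions are permuted by the Weyl group, and in Section 5 this gives the bound on the number of roots. We do not decide whether $G$ itself is always reductive.

\section{Preliminaries}

From now on $k$ is algebraically closed of characteristic zero and $H$ is a Hopf algebra over $k$ of finite dimension $N>1$, with Drinfeld double $D(H)$. \medskip

{\it Finite tensor categories} (see \cite{EGNO}). We write $d(Y)$ and $d(\C)$ for the Frobenius-Perron dimensions of an object $Y$ and of a finite tensor category $\C$, and $P_S$ for the projective cover of a simple object $S$. Projective and injective objects coincide, in $\C$ and in every exact $\C$-module category, and $\Ext^1(\one,\one)=0$. If $d(Y)$ is an integer, then so is the dimension of every subquotient of $Y$, because each dimension dominates its Galois conjugates. The category is {\it integral} if all dimensions are integers. Suppose that $X$ has $\one$ as a summand and that every simple object occurs in a tensor power of $X$. For $P$ projective and $Y$ arbitrary, the Frobenius-Perron theorem gives
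\begin{equation}\label{limit}
\lim_{a\to\infty}\frac{\dim\Hom(X^{\otimes a}\otimes P,Y)}{d(X)^a}=\frac{d(P)\,d(Y)}{d(\C)}.
\end{equation}

{\it Algebras.} An algebra $K$ in $\C$ is {\it exact} if its category of right modules $\C_K$ is an exact module category. We need two results on such algebras.

\begin{theorem}[{\cite[Theorem 7.1]{CSZ}}]\label{CSZ}
An algebra in a finite tensor category is exact if and only if it has no nonzero nilpotent ideal, if and only if it is a finite product of simple algebras.
\end{theorem}

\begin{theorem}[\cite{SY1}]\label{SY}
Let $K$ be a simple commutative algebra in a non-degenerate braided finite tensor category $\C$. Then $\C_K$ is a finite tensor category of dimension $d(\C)/d(K)$. The local modules form a non-degenerate braided tensor subcategory $\D$ of dimension $d(\C)/d(K)^2$. The center of $\C_K$ is $\C\boxtimes\D^{rev}$, with forgetful functor $Y\boxtimes M\mapsto Y\otimes M$.
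\end{theorem}

{\it The canonical algebra.} Let $\C$ be braided, with braiding $c$. The opposite category $\C^{op}$ has the same tensor product and is braided by the arrows $c_{Y,Z}^{-1}$. An object of $\C\boxtimes\C^{op}$ is a bilinear functor of two projective objects $P,I$ of $\C$, contravariant in $P$ and covariant in $I$. For instance, $Y\boxtimes Z$ is $\Hom(P,Y)\otimes\Hom(Z,I)$. The functor $\Hom(P,I)$ is the coend $\int^Y Y\boxtimes Y$. The tensor product of morphisms makes it an algebra, which is commutative by naturality of $c$. We call it the {\it canonical algebra}. \medskip

{\it The adjoint algebra} (see \cite{Sh1}). In any finite tensor category, the end $A=\int_Y Y\otimes Y^*$ carries the universal natural family of maps $\rho_Y\colon A\otimes Y\to Y$. It underlies the value at $\one$ of the right adjoint to the forgetful functor of the center. Its class in the Grothendieck ring is $\sum_S[P_S][S^*]$, so $d(A)=d(\C)$.

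A natural endomorphism $\eta_{Z,Y}$ of $Z\otimes Y$ defines maps $\widehat\eta_Z\colon Z^*\otimes Z\to A$ by
\begin{equation}\label{hat}
\rho_Y(\widehat\eta_Z\otimes\id)=({\rm ev}_Z\otimes\id)(\id\otimes\eta_{Z,Y}).
\end{equation}
We call $\eta$ {\it non-degenerate} if they induce an isomorphism $\int^Z Z^*\otimes Z\to A$; equivalently, if $\widehat\eta_Z$ is onto for a projective generator $Z$. For $\C$ braided there are two basic examples. First, the double braiding is non-degenerate if and only if $\C$ is, \cite[Theorem 1.1]{Sh2}. Second, let $z\ne0$ be a natural endomorphism of the identity such that $z_P$ factors through a sum of copies of $\one$ for every projective $P$. Then $z$ is an integral of the braided Hopf algebra $A$, and therefore $z_{Z\otimes Y}$ is non-degenerate, \cite[Chapter 4]{KL}. \medskip

{\it The Brauer group.} Yetter-Drinfeld $H$-modules form the non-degenerate braided category of $D(H)$-modules, and $BQ(k,H)$ is the group of Morita classes of Azumaya algebras in it, \cite{CVZ}. Azumaya algebras are simple, hence exact by Theorem \ref{CSZ}. So $BQ(k,H)$ is the Picard group of this category, \cite[Section 3]{DN}, and it is isomorphic to its group of braided autoequivalences, by \cite[Corollary 4.6]{DN} and \cite[Section 6]{SY2}. Every such autoequivalence is given by an algebra automorphism of $D(H)$ and a twist. These pairs form a linear algebraic group, and $BQ(k,H)$ is an algebraic quotient of it, \cite[Section 3.1]{DEN}. We denote by $G$ the identity component of $BQ(k,H)$. \medskip

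{\it Reductive envelopes.} The following form of the Jacobson-Morozov theorem is due to Andr\'e, Kahn and O'Sullivan.

\begin{theorem}[{\cite[\S 19]{AK}}, \cite{OS}]\label{AK}
Let $\Gamma$ be a linear algebraic group over $k$. There are a pro-reductive group $\Gamma^{r}$, a morphism $\Gamma\to\Gamma^r$ and a $k$-linear symmetric monoidal functor $\Phi\colon\Rep(\Gamma)\to\Rep(\Gamma^r)$ such that, for every $W$, the restriction of $\Phi(W)$ to $\Gamma$ is isomorphic to $W$.
\end{theorem}

The functor $\Phi$ is the quotient by the negligible morphisms, and $\Gamma\to\Gamma^r$ comes from a monoidal section of it. In general $\Phi$ is neither exact nor faithful. \medskip

{\it Gradings.} Let $V$ be a finite dimensional real vector space. A {\it $V$-grading} of $\C$ consists of a family of objects and of $V$-gradings on the spaces of morphisms between them. The family must be closed under tensor products and duals and contain $\one$ and a projective generator $P$. Composition and tensor product must be homogeneous, and the structure morphisms, including the braiding, must have degree $0$.

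A {\it graded object} is a graded module over $\End(P)$. Graded objects and maps of degree $0$ form a tensor category $\wC$, with shifts $Y\sh\nu=Y\otimes\one\sh\nu$ for $\nu\in V$. As for any finite dimensional algebra graded by a torsion-free abelian group, forgetting the grading preserves simple, indecomposable and projective objects. Simple and indecomposable projective objects can be graded in a unique way up to shift. Every $\lambda\in V^*$ coarsens a $V$-grading to an $\R$-grading.

\section{Some representations of $BQ(k,H)$}

In this section and in the next one $\C$ is the category of finite dimensional $D(H)$-modules. If $\C$ is pivotal it has a simple projective object, by an argument with the regular character due to Cohen and Westreich \cite{CW} and to Gainutdinov and Runkel \cite{GR}. We adapt their idea to obtain a substitute that exists for every $H$.

\begin{lemma}\label{Lambda}
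There is an algebra $\Lambda$ in $\C$ such that:
\begin{enumerate}
\item[(1)] $\Lambda$ is a projective object and $\Hom(\one,\Lambda)=k$;
\item[(2)] For every $Y$ the multiplication $m$ of $\Lambda$ gives a perfect pairing
$$\Hom(Y,\Lambda)\otimes\Hom(\one,Y\otimes\Lambda)\to\Hom(\one,\Lambda),\qquad f\otimes f'\mapsto m(f\otimes\id)f';$$
\item[(3)] $g(\Lambda)\cong\Lambda$ as algebras for every $g\in G$.
\end{enumerate}
\end{lemma}

\pf The assignment $Y\boxtimes Z\mapsto Y\otimes Z^*$ is a braided functor from $\C\boxtimes\C^{op}$ to the center of $\C$, where $Y$ carries the braiding and $Z^*$ its reverse. It sends the canonical algebra to a commutative algebra $F=\int^YY\otimes Y^*$ in the center. The product of $Y\otimes Y^*$ and $Z\otimes Z^*$ is obtained by moving $Y^*$ past $Z\otimes Z^*$. So the maps $ch(Y)\colon\one\to Y\otimes Y^*\to F$ satisfy $ch(Y)ch(Z)=ch(Y\otimes Z)$. As a vector space $F=D(H)^*$, and $ch(Y)$ is the ordinary character of $Y$. Since $D(H)\otimes D(H)$ is free of rank $N^2$, the element $e=N^{-2}ch(D(H))$ is a nonzero idempotent.

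The half-braiding of $F$ turns every right $F$-module in $\C$ into a bimodule, functorially. Let $Q$ be a simple quotient of the right module $eF$. Then $e$ acts on the left of $Q$ as the identity, so $Q$ is a direct summand of the $F$-module $D(H)\otimes D(H)^*\otimes Q$. The largest nilpotent ideal $J$ of $F$ kills $Q$, and $\C_{F/J}$ is exact by Theorem \ref{CSZ}. Hence $Q$ is simple, projective and injective in $\C_{F/J}$.

Let $\Lambda$ be the internal endomorphism algebra of $Q$. Then $\Hom(Y,\Lambda)=\Hom_F(Y\otimes Q,Q)$ is exact in $Y$, which gives (1). Besides, $\Hom(\one,Y\otimes\Lambda)=\Hom_F(Q,Y\otimes Q)$ and the pairing is composition, which gives (2). Finally, a braided autoequivalence preserves the algebra $F$ up to a canonical isomorphism, so $G$ permutes the finitely many simple $F$-modules. Being generated by divisible subgroups, $G$ fixes each of them. \epf

By (2), if $Y\to\Lambda$ is nonzero then $Y\otimes\Lambda\to\Lambda$ is onto. In particular $\Lambda$ is simple. Since $\Hom(\one,\Lambda)=k$, distinct automorphisms of $\Lambda$ give non-isomorphic simple $\Lambda$-bimodules, so $\Aut(\Lambda)$ is finite. We put
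$$W(Y)=\Hom(Y,\Lambda).$$
By (2), $W(Y^*)\cong W(Y)^*$. The product $W(Y)\otimes W(Z)\to W(Y\otimes Z)$ is injective, because $W(Z)^*\otimes Q$ is a direct summand of $Z\otimes Q$. \smallskip

Let $X$ be the direct sum of the simple objects, the adjoint algebra $A$, the algebra $\Lambda$, and a chosen dual of each of these. Consider the pairs $(g,u)$, where $g$ is a braided autoequivalence given by an automorphism and a twist of $D(H)$, and $u\colon g(X)\to X$ is an isomorphism. They form a linear algebraic group. It acts rationally on the spaces $\Hom(X^{\otimes a},X^{\otimes b})$, preserving composition, tensor product and braiding. Let $\wG$ be the identity component of the subgroup that fixes:
\begin{itemize}
\itemsep -1pt
\item the projections onto the listed summands of $X$, and their evaluations and coevaluations;
\item the unit and the multiplication of $\Lambda$;
\item the maps $\rho_Y$, for $Y$ a tensor power of $X$.
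\end{itemize}
The group $G$ fixes the classes of the simple objects and of the algebra $\Lambda$, and $A$ is defined by a universal property. Therefore $\wG\to G$ is surjective.

We call {\it stable} an object cut out from a sum of tensor powers of $X$ by a $\wG$-invariant idempotent. Stable objects are closed under sums, tensor products and duals, and $X$ is self-dual. The spaces of morphisms between stable objects are $\wG$-modules. We set $\Xi=A\oplus(\Lambda\otimes\Lambda^*)$.

\begin{lemma}\label{kernel}
Let $U$ be the kernel of the action of $\wG$ on $\bigoplus_jW(\Xi^{\otimes j})$. Then $\wG/U$ is a finite cover of $G$.
\end{lemma}

\pf An element of $\wG$ that is trivial in $G$ acts by conjugation with an automorphism of $X$ preserving the listed maps. This automorphism is the identity on $A$, by universality of $\rho$, and restricts to an element of the finite group $\Aut(\Lambda)$. So the kernel of $\wG\to G$ has finite image in $\wG/U$.

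It remains to see that every $(g,u)\in U$ is trivial in $G$. Call {\it letters} the simple objects, $\Lambda$ and their chosen duals, and let $w$ be a tensor product of letters. For $S$ simple the map $A\to S\otimes S^*$ is onto, since it is the action map $D(H)\to\End_k(S)$. Using the braiding we obtain an invariant epimorphism $\Xi^{\otimes j}\to w\otimes w^*$. Thus $W(w)\otimes W(w)^*$ embeds equivariantly in $W(\Xi^{\otimes j})$. Whenever $W(w)\neq0$, the pair $(g,u)$ therefore acts on $W(w)$ by a scalar $\xi(w)$.

The function $\xi$ is a homomorphism on a submonoid of the free abelian group on the letters. It has value $1$ on $\Lambda$ and on $l\otimes l^*$ for each letter $l$, because the corresponding spaces contain nonzero invariants. As $k^\times$ is divisible, $\xi$ extends to the whole group. After rescaling $u$ on the letters accordingly, $(g,u)$ acts trivially on every $W(w)$, hence on every space $\Hom(w,w'\otimes\Lambda)\cong W(w'^*\otimes w)$. So $u$ defines a monoidal isomorphism between $g$ and the identity on the objects $w\otimes\Lambda$. These are projective, and every indecomposable projective object is a summand of one of them. Hence $g\cong\id$. \epf

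\section{A category with a reductive group of symmetries}

We apply Theorem \ref{AK} to $\wG$. Consider the category whose objects are the stable objects and whose spaces of morphisms are the $\Phi(\Hom(Y,Z))$. Its composition and tensor product are obtained by applying $\Phi$ to those of $\C$. We denote by $\PP_0$ its idempotent completion.

Every equivariant map between tensor products of spaces of morphisms of stable objects has a counterpart in $\PP_0$. Identities among such maps are preserved, and so are isomorphisms and the dimensions of the spaces. In particular, a $\wG$-invariant morphism has a $\wG^r$-invariant counterpart. A morphism spanning a $\wG$-stable line has a counterpart too, once we choose a basis of the image of that line under $\Phi$. On the other hand, injectivity and surjectivity may be lost.

Thus $\PP_0$ is a rigid braided Krull-Schmidt category generated by the self-dual object $X$. It contains an algebra $\Lambda$ with $\Hom(\one,\Lambda)=k$ for which Lemma \ref{Lambda}(2) holds. This means that the composite of the natural maps
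\begin{equation}\label{split}
\Hom(\one,Y\otimes\Lambda)\otimes\Lambda\longrightarrow Y\otimes\Lambda\longrightarrow\Hom(Y,\Lambda)^*\otimes\Lambda
\end{equation}
is an isomorphism for every $Y$ in $\PP_0$.

Let $\I$ be the full subcategory of direct summands of the objects $Y\otimes\Lambda$. It is closed under duals, as $Z^*$ is a summand of $Z^*\otimes Z\otimes Z^*$. For $Z$ in $\I$ the unit $Z\to Z\otimes\Lambda$ is a split monomorphism, since this holds for $Z=Y\otimes\Lambda$.

\begin{lemma}\label{finite}
The category $\I$ has finitely many indecomposable objects. There are an additive function $\delta$ on $\I$, positive on nonzero objects, and a combination ${\sf R}=\sum_Z\sigma(Z)[Z]$ of all indecomposable objects, with positive real coefficients, such that
$$\delta(Y\otimes Z)=\delta(Y)\delta(Z),\qquad\delta(Y^*)=\delta(Y),\qquad[Y]\,{\sf R}=\delta(Y)\,{\sf R}.$$
\end{lemma}

\pf For $Y,Z$ indecomposable in $\I$, let $\Theta_{YZ}$ be the multiplicity of $Z$ as a summand of $X\otimes Y$. This is a countable non-negative matrix with positive diagonal. The unit $Y\to Y\otimes\Lambda$ gives a nonzero map $Y^*\otimes Y\to\Lambda$, so $\Lambda$ is a summand of $Y^*\otimes Y\otimes\Lambda$ by (\ref{split}). Hence $\Theta$ is irreducible.

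Put $x=\dim X$. The spaces of morphisms between stable objects have the same dimension in $\PP_0$ as in $\C$. By (\ref{limit}), each entry of $\Theta^a/x^a$ is bounded as $a\to\infty$. By (\ref{split}), $X^{\otimes a}\otimes\Lambda$ contains $\dim\Hom(X^{\otimes a},\Lambda)$ copies of $\Lambda$. So, by (\ref{limit}) again, these entries do not all tend to $0$. In the terminology of \cite[Chapter 6]{Se}, $\Theta$ is $R$-positive with $R=1/x$. By the theorem of Vere-Jones proved there, $\Theta$ has a non-negative right eigenvector $\delta$ and a non-negative left eigenvector $\sigma$ for the eigenvalue $x$, each unique up to a scalar. They are strictly positive and
\begin{equation}\label{sum}
\sum_Z\sigma(Z)\delta(Z)<\infty.
\end{equation}

Extend $\delta$ additively. For $Y$ in $\I$, the function $Z\mapsto\delta(Y\otimes Z)$ is again a right eigenvector, so it is a multiple of $\delta$. By symmetry in $Y$ and $Z$, and because $\Lambda\otimes\Lambda\ne0$, we may rescale $\delta$ so that it is multiplicative. Since $X$ is self-dual, uniqueness also gives $\delta(Y^*)=\delta(Y)$. The formal sum $[Y]{\sf R}$ has finite coefficients by (\ref{sum}), and it is a left eigenvector. So it is a multiple of ${\sf R}$, and applying $\delta$ shows that the factor is $\delta(Y)$.

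Now let $Y$ be indecomposable. It is a summand of $Y\otimes Z$ for one of the finitely many indecomposable summands $Z$ of $\Lambda$. Comparing the coefficients of $[Y]$ in $[Y]{\sf R}=\delta(Y){\sf R}$ gives $\delta(Y)\sigma(Y)\ge\sigma(Z)$. The terms of (\ref{sum}) are thus bounded away from $0$, so there are finitely many. \epf

Let $\C_0$ be the category of linear functors from $\I^{op}$ to finite dimensional vector spaces. By the lemma, it is a finite abelian category whose projective objects form $\I$. An object $Y$ of $\PP_0$ defines the object $\Hom(-,Y)$ of $\C_0$, which we still call $Y$. The counting argument in the next proof follows that of \cite[Theorem 2.5]{EO}.

\begin{proposition}\label{tensor}
$\C_0$ is an integral braided finite tensor category, and $\PP_0\to\C_0$ is a braided monoidal functor. Moreover, $d(\C_0)=N^2$ and $d(Y)=\dim Y$ for every stable $Y$.
\end{proposition}

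\pf For $Y$ in $\I$ and $M$ in $\C_0$ put $(Y\otimes M)(P)=M(Y^*\otimes P)$. This is exact in $M$ and extends the tensor product of $\I$.

We first show that if $M\neq0$, then some $Y\otimes M$ has a nonzero projective summand. Choose a projective presentation $Y_1\to Y_0\to M$ and apply the natural splitting (\ref{split}) to it. Since $\Hom(\one,Y_i\otimes\Lambda)\cong\Hom(\Lambda^*,Y_i)$, we find that $M(\Lambda^*)\otimes\Lambda$ is a summand of $\Lambda\otimes M$. Every $Z$ in $\I$ is a summand of $Z\otimes\Lambda^*$. So we can make $M(\Lambda^*)$ nonzero by first replacing $M$ with a suitable $Y\otimes M$.

Put $\ell(M)=\sum_Z\sigma(Z)\dim M(Z)$. By Lemma \ref{finite}, $\ell(Y\otimes M)=\delta(Y)\ell(M)$. Write $M$ as the sum of a projective object and an object $M'$ without projective summands, and put $\ell'(M)=\ell(M')$. Then
$$\ell'(Y\otimes M)\le\delta(Y)\,\ell'(M).$$
If $M$ is not projective, the previous paragraph applied to $M'$ makes this inequality strict for some indecomposable $Y$. On the other hand, $[Y]{\sf R}=\delta(Y){\sf R}$ gives
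$$\sum_Z\sigma(Z)\,\ell'(Y\otimes Z\otimes M)=\delta(Y)\sum_Z\sigma(Z)\,\ell'(Z\otimes M)$$
for all $Y$. Therefore $Z\otimes M$ is projective for all $Z$ in $\I$ and all $M$.

Thus $\I$ is a splitting ideal, and the construction of \cite[Section 2]{BEO} applies. We recall it. The tensor product and the braiding of $\I$ extend to $\C_0$ by right exactness, with unit $\Hom(-,\one)$, and $\PP_0\to\C_0$ is monoidal. The functor $M\otimes-$ is exact because $\Lambda\otimes M$ lies in $\I$ and $\Lambda\otimes-$ is exact and faithful. The dual of the cokernel of a map in $\I$ is the kernel of the dual map. So $\C_0$ is a braided multitensor category. Its unit is simple, since otherwise two nonzero objects of $\I$ would have zero product, and $\delta$ is multiplicative.

For $P$ in $\I$ the space $\Hom(P,Y)$ is the same in $\PP_0$ and in $\C_0$. Comparing (\ref{limit}) in $\C$ and in $\C_0$ for $P=\Lambda$, we obtain $d(X)=\dim X$ and
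$$\frac{d(\Lambda)\,d(Y)}{d(\C_0)}=\frac{\dim\Lambda\,\dim Y}{N^2}$$
for every stable $Y$. Dividing by the case $Y=\one$ gives $d(Y)=\dim Y$, and then $d(\C_0)=N^2$. Every simple object occurs in a tensor power of $X$, so $\C_0$ is integral. \epf

\begin{proposition}\label{nondeg}
The category $\C_0$ is non-degenerate, and the stable object $A$ is its adjoint algebra.
\end{proposition}

\pf The Hopf algebra $D(H)$ is unimodular. A nonzero integral defines a natural endomorphism $z$ of the identity of $\C$, preserved by $\wG$ up to a character. Let $\zeta_{Z,Y}=z_{Z\otimes Y}$ and let $\omega$ be the double braiding. Both are non-degenerate, so there is a unique automorphism $s$ of $A$ with $\widehat\omega_Z=s\,\widehat\zeta_Z$ for all $Z$. For $Y,Z$ stable, the maps $\rho_Y$, $z_Y$, $\widehat\zeta_Z$, $\widehat\omega_Z$ and $s$ are preserved by $\wG$ up to characters. Hence they have counterparts in $\C_0$, which satisfy the last equation and (\ref{hat}), with $s$ invertible. Naturality of $\rho$ and $z$ is an identity between equivariant maps defined on $\Hom(Y,Y')$. So it holds in $\PP_0$, and $\rho$ and $z$ extend from $\I$ to $\C_0$.

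In $\C$, the map $z_Y$ is the image under composition of a unique element of $\Hom(\one,Y)\otimes\Hom(Y,\one)$. This element has a counterpart, so $z_Y$ factors through a sum of copies of $\one$ in $\C_0$ as well. For $Y=\Lambda$ both spaces are one-dimensional and the element is nonzero. So in $\C_0$ the map $z_\Lambda$ is the composite of two nonzero maps $\Lambda\to\one\to\Lambda$, and $z\ne0$. It follows that $\zeta$ is non-degenerate in $\C_0$.

Let $A_0$ be the adjoint algebra of $\C_0$ and let $\pi\colon A\to A_0$ be the map defined by $\rho$. By (\ref{hat}), the maps attached to $\zeta$ and $\omega$ in $\C_0$ are $\pi\widehat\zeta_Z$ and $\pi\widehat\omega_Z$. Take for $Z$ the stable projective generator $X^{\otimes a}\otimes\Lambda$, with $a$ large. Then $\pi\widehat\zeta_Z$ is onto. As $d(A)=N^2=d(A_0)$, the map $\pi$ is an isomorphism, and so $\widehat\zeta_Z$ is onto. Hence $\pi\widehat\omega_Z=\pi s\,\widehat\zeta_Z$ is onto too. \epf

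\begin{lemma}\label{G1}
The group $\wG^r$ acts on the spaces $\Hom_{\C_0}(Y,Z)$, for $Y,Z$ stable, through a reductive algebraic group.
\end{lemma}

\pf Let $P=X^{\otimes a}\otimes\Lambda$ be a projective generator. The image of $\wG^r$ in the linear group of $\Hom(P,X\otimes P)$ is reductive, and we show that the kernel acts trivially everywhere. It acts trivially on $\End(P)$, because $\one$ is a summand of $X$. For $Y$ in $\I$, the space $\Hom(P,X\otimes Y)$ is spanned by the maps $(\id\otimes f)f'$ with $f\colon P\to Y$ and $f'\colon P\to X\otimes P$. By induction, the kernel acts trivially on $\Hom(P,X^{\otimes b}\otimes P)$, and so on its subspace $\Hom(P,X^{\otimes b})$. Finally, $\Hom_{\C_0}(Y,Z)$ is the space of $\End(P)$-linear maps from $\Hom(P,Y)$ to $\Hom(P,Z)$. \epf

\section{The graded dimension of a non-degenerate category}

In this section $\C$ is any integral non-degenerate braided finite tensor category with a $V$-grading. The model for what follows is the triangular decomposition of a small quantum group.

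Fix $\lambda\in V^*$ and a grading on each simple object. For $Y\ne0$ in $\wC$, let $\mu(Y)$ be the maximum of $\lambda(\nu)$ over the composition factors $S\sh\nu$ of $Y$. The difference $\mu(Y\otimes Z)-\mu(Y)-\mu(Z)$ is bounded. Hence
$$\tp_\lambda(Y)=\lim_{a\to\infty}\mu(Y^{\otimes a})/a$$
exists, and it is the only function at bounded distance from $\mu$ that is additive on tensor products. Expanding $Y^{\otimes a}$ in the Grothendieck ring, we see that $\tp_\lambda(Y)$ is the maximum of $\tp_\lambda$ on the composition factors of $Y$. Besides, $\tp_\lambda(Y^*)=\tp_{-\lambda}(Y)$. We put $\tp_\lambda(0)=-\infty$.

Let $I_\one$ be the injective hull of $\one$ in $\wC$. We denote by $K_\lambda$ its largest subobject containing $\one$ with $\tp_\lambda(K_\lambda/\one)<0$. Thus $K_\lambda=\one$ if and only if $\Ext^1_{\wC}(Y,\one)=0$ whenever $\tp_\lambda(Y)<0$.

\begin{lemma}\label{K}
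The object $K=K_\lambda$ is a graded commutative algebra. It is simple as an algebra in $\C$, and all simple $K$-modules are local.
\end{lemma}

\pf If $\tp_\lambda(Y)<0$, then $Y$ has no nonzero maps in $\wC$ to $K$ or to $I_\one/K$. So $\Hom_{\wC}(Y,K)=\Ext^1_{\wC}(Y,K)=0$. This applies to $Y=K^{\otimes j}/\one$, hence the inclusion $\one\to K$ extends uniquely to $K^{\otimes j}$. For $j=2$ we obtain a product. By uniqueness it is unital, associative and commutative. The socle of $K$ in $\C$ is $\one$, so every nonzero ideal contains the unit.

Let $M$ be a simple $K$-module, which we may take graded. The largest subobject $M'$ of $M$ in $\wC$ with $\tp_\lambda(M')<\tp_\lambda(M)$ is a submodule, because $\tp_\lambda(K)=0$. So $M'=0$. The difference between the action $M\otimes K\to M$ and its composite with the double braiding factors through $M\otimes(K/\one)$. Its image therefore lies in $M'$, and $M$ is local. \epf

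The next lemma says that these algebras detect every non-trivial grading. Its proof contracts the canonical algebra, by analogy with the contraction of the coordinate ring of a reductive group in \cite{Po}. It then reads the result as the graph of an equivalence, as in \cite[Section 3]{DNO}.

\begin{lemma}\label{pure}
If $K_\lambda=K_{-\lambda}=\one$, then $\wC=\bigoplus_{a\in\R}\wC_a$, with $\wC_a\otimes\wC_b\subset\wC_{a+b}$ and $\one\sh\nu\in\wC_{\lambda(\nu)}$. On the nonzero objects of $\wC_a$ we have $\tp_{\pm\lambda}=\pm a$.
\end{lemma}

\pf Coarsening preserves indecomposable objects, so we may assume that $V=\R$ and $\lambda=\id$. We write $\tp$ for $\tp_\lambda$. The category $\ZZ=\C\boxtimes\C^{op}$ is $\R^2$-graded. For projective objects $P,I$ of $\wC$ put
$$B(P,I)=\frac{\{f\in\Hom_{\wC}(P,I)~|~\tp({\rm Im}f)\le0\}}{\{f\in\Hom_{\wC}(P,I)~|~\tp({\rm Im}f)<0\}}.$$
This defines a graded object of $\ZZ$, whose underlying object has value $\bigoplus_{a,b}B(P\sh a,I\sh b)$ at $(P,I)$. For fixed $b-a$, the summands are the successive quotients of a filtration of $\Hom_{\wC}(P,I\sh{b-a})$. So $B$ has the same composition factors as the canonical algebra, and $d(B)=d(\C)$.

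We have ${\rm Im}(f\otimes f')={\rm Im}f\otimes{\rm Im}f'$. Hence the tensor product of morphisms makes $B$ a commutative algebra in which nonzero homogeneous elements have nonzero product. Taking leading terms for the lexicographic order on $\R^2$, the same holds for all nonzero elements. So two nonzero ideals of $B$ have nonzero product, and $B$ is simple by Theorem \ref{CSZ}. By Theorem \ref{SY}, $\ZZ_B$ is a finite tensor category of dimension $d(\C)$. Consider the tensor functors
$$F_1\colon\C\to\ZZ_B,\ \ Y\mapsto(Y\boxtimes\one)\otimes B,\qquad F_2\colon\C^{op}\to\ZZ_B,\ \ Y\mapsto(\one\boxtimes Y)\otimes B.$$

We claim that $F_1$ is fully faithful. By adjunction and left exactness, it is enough to see that the injection $\Hom_\C(P,\one)\to\Hom_\ZZ(P\boxtimes\one,B)$ given by the unit is bijective for $P$ projective. Let $P$ be an indecomposable projective object of $\wC$. Let $P^{\le0}$ and $P^{<0}$ be its largest quotients with $\tp\le0$ and $\tp<0$, and let $P'$ be the kernel of $P^{\le0}\to P^{<0}$. Then $B(P,I)=\Hom_{\wC}(P',I)$. So the maps $P\boxtimes\one\sh b\to B$ of degree $0$ are the maps $P'\to\one\sh b$ in $\wC$. A nonzero one gives, by pushout, a quotient $Y$ of $P^{\le0}$ and an exact sequence
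$$0\to\one\sh b\to Y\to P^{<0}\to0.$$
Here $b\le0$, and $b<0$ contradicts the maximality of $P^{<0}$. So $b=0$, and the sequence splits because $K_\lambda=\one$. Thus $P=P_\one$. In that case $P'=P^{\le0}$, and the space of maps is one-dimensional. This proves the claim.

The hypothesis $K_{-\lambda}=\one$ says that $\Ext^1_{\wC}(\one,Y)=0$ when $\tp(Y)<0$. So the dual argument, with subobjects of $I$ instead of quotients of $P$, shows that $F_2$ is fully faithful. The three categories have the same dimension, hence $F_1$ and $F_2$ are equivalences, \cite[Proposition 6.3.3]{EGNO}.

The morphisms in the image of $F_2$ have first degree $0$. Therefore every graded $B$-module is canonically a direct sum of modules $F_2(Y_a)\sh{a,0}$, with $a\in\R$ and $Y_a$ graded. Let $\wC_a$ consist of the objects $Y$ for which $F_1(Y)$ has only a component of index $a$. Since $F_1$ is monoidal and fully faithful, this is the required decomposition. On $\wC_a$ the function $\mu$ differs from $a$ by an amount bounded independently of $a$, and likewise for $-\lambda$. This gives the last assertion. \epf

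Let $\Z[V]$ be the group ring of $V$, with basis $t^\nu$ and involution $\overline{t^\nu}=t^{-\nu}$. For $f\in\Z[V]$ we write $f(1)$ for the sum of the coefficients. The {\it Newton polytope} of $f$ is the convex hull of its support. The {\it $\lambda$-leading form} of $f$ is the sum of the terms on which $\lambda$ is maximal. We call $f$ {\it positive} if it is nonzero with non-negative coefficients, and {\it primitive} if its coefficients are coprime.

A {\it character} of a graded finite tensor category is a ring homomorphism $\chi$ from its graded Grothendieck ring to $\Z[V]$ that is positive on nonzero objects and sends $\one\sh\nu$ to $t^\nu$. There is at most one, by the Frobenius-Perron theorem applied after each substitution $t^\nu\mapsto e^{\lambda(\nu)}$. Consequently $\chi(Y)(1)=d(Y)$ and $\chi(Y^*)=\overline{\chi(Y)}$, and $\tp_\lambda(Y)$ is the maximum of $\lambda$ on the support of $\chi(Y)$. When $\chi$ exists, the {\it graded dimension} of the category is the character of its adjoint algebra,
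$$\Delta=\sum_S\overline{\chi(S)}\,\chi(P_S).$$
Here $S$ runs over the graded simple objects up to shift.

\begin{proposition}\label{factor}
The category $\C$ has a character. Moreover:
\begin{enumerate}
\item[(1)] $\Delta_\C=q\,h\overline h$ for a positive primitive $h\in\Z[V]$ and a positive integer $q$, and $q>1$ if $d(\C)>1$;
\item[(2)] For every $\lambda\in V^*$ there is a $V$-graded integral non-degenerate category $\C'$ such that $\Delta_{\C'}$ divides $\Delta_\C$ and equals its $\lambda$-leading form up to a factor $t^\nu$.
\end{enumerate}
\end{proposition}

\pf We use induction on $d(\C)$. Suppose first that $K_\lambda=\one$ for all $\lambda$. Lemma \ref{pure}, applied to a basis of $V^*$, gives a decomposition $\wC=\bigoplus_{\nu\in V}\wC_\nu$. Then $\chi(Y)=d(Y)t^\nu$, for $Y$ in $\wC_\nu$, defines a character, and $\Delta_\C=d(\C)$. Both statements hold, with $h=1$ and $\C'=\C$. \smallskip

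Suppose now that $K=K_\lambda\ne\one$. Let $\A=\C_K$ and let $\D$ be the category of local modules. Both are integral, since every module is a quotient of a free one. Both are $V$-graded: if $P$ is a graded projective generator of $\C$, then $P\otimes K$ and its largest local quotient are graded projective generators of $\A$ and $\D$. By Theorem \ref{SY} the induction hypothesis applies to $\D$. By Lemma \ref{K}, $\A$ and $\D$ have the same graded Grothendieck ring. So $\chi_\D$ gives a character $\chi_\A$ of $\A$, and $\chi(Y)=\chi_\A(Y\otimes K)$ is a character of $\C$.

Put $\kappa=\chi(K)$. For every graded $K$-module $M$ we have
\begin{equation}\label{restrict}
\chi(M)=\kappa\,\chi_\A(M).
\end{equation}
Indeed, both sides are additive and positive, they are multiplied by $\chi(Y)$ when $M$ is tensored by $Y$, and they agree for $M=K$. So they are equal by the Frobenius-Perron theorem. We will prove that
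\begin{equation}\label{reduce}
\Delta_\C=\overline\kappa\,\Delta_\A=\overline\kappa\,\kappa\,\Delta_\D.
\end{equation}

For $P$ projective put $(P,Y)=\sum_\nu t^\nu\dim\Hom(P\sh\nu,Y)$, counting maps of degree $0$. This pairing is antilinear in $P$. The class ${\sf R}_\C=\sum_S\overline{\chi(S)}[P_S]$ is characterized by $({\sf R}_\C,Y)=\chi(Y)$ for all $Y$, and similarly for $\A$. By adjunction and (\ref{restrict}), ${\sf R}_\C\otimes K=\overline\kappa\,{\sf R}_\A$. Applying $\chi_\A$ gives the first equality.

For the second one, let $\Psi\colon\C\boxtimes\D^{rev}\to\A$ be the functor of Theorem \ref{SY}, and let $L$ be the graded object representing $\Hom_\A(\Psi(-),K)$. The counit and the half-braiding define a map of degree $0$ from $\Psi(L)$ to the adjoint algebra of $\A$. It is an isomorphism because $\Psi$ is the forgetful functor of the center. Let $M$ be simple in $\D$, let $P_M$ be its projective cover in $\D$, and let $P_M^\vee$ be the dual of $P_M$ in $\D$. The graded multiplicity of $S\boxtimes M$ in $L$ is computed by $\Hom_\A(P_S\otimes P_M,K)=\Hom_\C(P_S,P_M^\vee)$, so it is $(P_S,P_M^\vee)$. Thus, by (\ref{restrict}),
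$$\Delta_\A=\chi_\A(\Psi(L))=\sum_M\chi(P_M^\vee)\,\chi_\D(M)=\kappa\,\overline{\Delta_\D}.$$
By induction $\overline{\Delta_\D}=\Delta_\D$, and (\ref{reduce}) follows. \smallskip

(1) The $\lambda$-leading form of $\kappa$ is $1$, so $\kappa$ is primitive. By (\ref{reduce}) and Gauss's lemma, a factorization of $\Delta_\D$ gives one of $\Delta_\C$ with the same $q$. It remains to see that $d(\D)>1$. Otherwise the unit would be the only simple object of $\A$. As it has no self-extensions, we would get $d(\A)=1$, whereas $d(\A)=d(K)d(\D)>1$. \smallskip

(2) Let now $\lambda$ be arbitrary. If $K_\lambda=K_{-\lambda}=\one$, then $\lambda$ vanishes on the support of $\Delta_\C$ by Lemma \ref{pure}, and we take $\C'=\C$. Otherwise we apply the above to a non-trivial $K$ among $K_{\lambda}$ and $K_{-\lambda}$. Formula (\ref{restrict}) for $M=K^*$ reads $\overline\kappa=\kappa\,\chi_\A(K^*)$. The last factor is positive with value $1$ at $1$, so it is some $t^\nu$. Hence $\kappa\overline\kappa=t^\nu\kappa^2=t^{-\nu}\overline\kappa^2$, and its leading forms for both $\lambda$ and $-\lambda$ are powers of $t$. By (\ref{reduce}), the category $\C'$ obtained for $\D$ serves for $\C$. \epf

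\begin{theorem}\label{edges}
Assume that $d(\C)=N^2$, where $N$ is a product of $n+1$ primes. Then the edges of the Newton polytope of $\Delta_\C$ have at most $n$ distinct directions.
\end{theorem}

\pf Write $\Delta_\C=q\,h\overline h$ as in Proposition \ref{factor}. Then $N^2=q\,h(1)^2$ with $q>1$. So $h(1)$ is a proper divisor of $N$, and it has at most $n$ prime factors.

Choose one edge in each direction, say $r$ edges in all. Each one supports a leading form of $\Delta_\C$. By both parts of Proposition \ref{factor}, there are positive primitive elements $h_1,\dots,h_r$ such that $h_i\overline{h_i}$ divides $\Delta_\C$ and its Newton polytope is a translate of the $i$-th edge. In particular $h_i$ has at least two terms, so $h_i(1)\ge2$.

All the elements involved lie in the group ring of a finitely generated subgroup of $V$, which is a unique factorization domain. Newton polytopes add under multiplication. So for $i\ne j$ a common divisor of $h_i\overline{h_i}$ and $h_j\overline{h_j}$ has a single term, and by primitivity it is a unit. Therefore $\prod_ih_i\overline{h_i}$ divides $q\,h\overline h$ and, being primitive, it divides $h\overline h$. Evaluating at $1$, we find that $\prod_ih_i(1)$ divides $h(1)$. Hence $r\le n$. \epf

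\section{The rank and the dimension of $BQ(k,H)$}

We can now put together the two constructions.

\begin{theorem}\label{main}
Let $H$ be a Hopf algebra over an algebraically closed field $k$ of characteristic zero. Assume that $\dim H$ is a product of $n+1$ primes, counted with multiplicity, and let $G$ be the identity component of $BQ(k,H)$. Then:
\begin{enumerate}
\item[(1)] A finite cover of $G$ is a closed subgroup of a connected reductive group $G_0$ of rank at most $n$ having at most $2n^2$ roots;
\item[(2)] $\dim BQ(k,H)\le n(2n+1)$, and every torus in $BQ(k,H)$ has dimension at most $n$;
\item[(3)] If $\dim BQ(k,H)=n(2n+1)>0$, then $G$ is almost simple of type $B_n$ or $C_n$.
\end{enumerate}
\end{theorem}

\pf (1) Let $G_1$ be the identity component of the reductive group in Lemma \ref{G1}. Since $\wG$ is connected, it maps to $G_1$. As $\Lambda^*$ lies in $\I$, we have
$$\Hom_{\C_0}(\Xi^{\otimes j},\Lambda)\cong\Hom_{\PP_0}(\Lambda^*\otimes\Xi^{\otimes j},\one)\cong\Phi(W(\Xi^{\otimes j})).$$
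Let $G_0$ be the quotient of $G_1$ that acts faithfully on the sum of these spaces. By Theorem \ref{AK}, they are isomorphic to the $W(\Xi^{\otimes j})$ as $\wG$-modules. So the kernel of $\wG\to G_0$ is the group $U$ of Lemma \ref{kernel}, and the finite cover $\wG/U$ of $G$ is a closed subgroup of $G_0$. \smallskip

Let $T$ be a maximal torus of $G_1$ and let $V$ be the real span of its characters. Let $V_0\subset V$ be spanned by the weights of the spaces $\Hom_{\C_0}(\Xi^{\otimes j},\Lambda)$. The rank of $G_0$ is $\dim V_0$, and its roots lie in $V_0$. The action of $T$ is a $V$-grading of $\C_0$. By Propositions \ref{tensor} and \ref{nondeg}, Section 4 applies to it, and its graded dimension is $\Delta=\chi(A)$. Let $\Sigma$ be the set of lines in $V$ parallel to the edges of the Newton polytope of $\Delta$. By Theorem \ref{edges}, $|\Sigma|\le n$.

We claim that $V_0$ lies in the span of $\Sigma$. Let $\lambda\in V^*$ vanish on $\Sigma$. It is constant on the Newton polytope, which contains $0$, so it vanishes on the support of $\chi(A)$. By the formula defining $\Delta$, it is constant on the support of each $\chi(P_S)$. Let $Y$ be an indecomposable graded summand of $\Lambda$, and let $a$ be the value of $\lambda$ on the support of $\chi(Y)$. The product $Y\otimes\Lambda\to\Lambda$ is onto by (\ref{split}). Hence $\tp_{\pm\lambda}(\Lambda)\le\pm a+\tp_{\pm\lambda}(\Lambda)$, and $a=0$. Thus $\lambda$ vanishes on the supports of $\chi(\Lambda)$ and $\chi(\Xi^{\otimes j})$. If there is a nonzero map $\Xi^{\otimes j}\sh\nu\to\Lambda$ of degree $0$, the two objects share a composition factor, so $\lambda(\nu)=0$. This proves the claim. \smallskip

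The normalizer of $T$ acts by autoequivalences of $\C_0$ that transform degrees through the Weyl group of $G_1$. By uniqueness of the character, the Weyl group fixes $\Delta$, so it permutes $\Sigma$. It also preserves $V_0$, where it acts as the Weyl group of $G_0$. Choose an invariant inner product on $V$ and project $\Sigma$ orthogonally to $V_0$. We obtain unit vectors $v_1,\dots,v_r$, with $r\le n$, that span $V_0$ and such that the set $\{\pm v_i\}$ is stable under the Weyl group. In particular, the rank of $G_0$ is at most $n$.

Let $\alpha$ be a root of $G_0$. The reflection $s_\alpha$ moves some $v_i$, and then $\alpha$ is proportional to $v_i-s_\alpha(v_i)$. So $\alpha$ lies on one of the lines
\begin{equation}\label{lines}
\R v_i,\qquad\R(v_i+v_j),\qquad\R(v_i-v_j),\qquad i<j.
\end{equation}
There are at most $n^2$ of them, and each contains at most two roots. \smallskip

(2) The dimension of $G_0$ is its rank plus the number of its roots, so this follows from (1). \smallskip

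(3) In this case $\wG/U=G_0$, the vectors $v_1,\dots,v_n$ are a basis of $V_0$, and every line in (\ref{lines}) contains a root. The reflection along $v_i$ preserves the set $\{\pm v_j\}$ and is the identity modulo $v_i$, so it fixes $v_j$ for $j\ne i$. Hence the basis is orthonormal, and the root system is $B_n$ or $C_n$. \epf

\begin{corollary}\label{others}
Let $H$ and $n$ be as in Theorem \ref{main}. The algebraic groups $\Aut_{\rm Hopf}(H)$ and ${\rm BiGal}(H)$ have dimension at most $n(2n+1)$, and their tori have dimension at most $n$.
\end{corollary}

\pf The group ${\rm BiGal}(H)$ is the group of tensor autoequivalences of the category of $H$-comodules, \cite{Sch}. Passing to the center gives morphisms of algebraic groups from both groups to $BQ(k,H)$. Their kernels are finite, by \cite{VZ1} and by the exact sequence recalled in \cite[Section 2.2]{SY2}, respectively. \epf

The second lazy cohomology group of $H$ is a subgroup of ${\rm BiGal}(H)$, \cite{BC}, so it is subject to the same bounds.

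\begin{remark}{\rm Both bounds in Theorem \ref{main}(2) are attained for every $n$, since $\dim E(n)=2^{n+1}$ and the identity component of $BQ(k,E(n))$ is $PSp_{2n}(k)$, \cite{BN}. For $n=1$ the theorem says that no Hopf algebra of dimension $pp'$, with $p$ and $p'$ prime, has a Brauer group of larger dimension than that of Sweedler Hopf algebra. The hypothesis on the characteristic cannot be dropped. In characteristic $p$, the Hopf algebra $k[x]/(x^p)$ with $x$ primitive has $n=0$ and an infinite group of automorphisms.}
\end{remark}

\end{document}
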